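# A short proof of Stolk's theorem on damped one-way wave equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stolk showed that a damped pseudodifferential evolution equation in depth reproduces the downgoing singularities of an acoustic wave and suppresses those on turning rays. We give a short proof of this theorem and of the decoupling theorem on which it rests. The proof uses only the symbol calculus and the standard energy estimate.

## 1. Introduction

The paper [S1] has two theorems. The first decouples the acoustic equation into self-adjoint one-way equations. The second, its main result, says that the solution of the damped one-way equation is a pseudodifferential cutoff of the true wave.

**The known proof.** The decoupling in [S1] uses several fractional powers of the lateral operator and Taylor's order-by-order matrix diagonalization [T1]. A further induction with matrix exponentials gives self-adjointness. The main theorem is then deduced from propagation of singularities and the parametrix theorem of a separate paper [S2].

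That paper first treats pure damping, using Hölder estimates for the damping integral and a class of amplitudes weighted by powers of that integral. It adds propagation by Egorov's theorem and treats depth derivatives separately. Later work addresses amplitudes [OS], error estimates [dHH] and non-smooth media [G]. I know of no shorter proof of the two theorems.

**What is new.** The theorems are Stolk's. The proof below uses no result of [S1] or [S2], and makes three simplifications.

1. One scalar Riccati equation replaces both matrix inductions. Its real and imaginary parts give the two one-way operators, their self-adjointness and their lower-order terms.
2. The cutoff is constructed as an operator intertwining the damped and undamped equations. Its symbol estimates, including those for depth derivatives, come from the inequality
$$\int_0^z w(s)\,e^{-\int_s^z w}\,ds\le 1\qquad(w\ge0).\tag{1}$$
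3. The main theorem then follows from uniqueness for the Cauchy problem. Fourier integral operators, Egorov's theorem and the propagation of singularities theorem are not needed.

Stolk's estimates on the lower-order part of the damping also turn out to be unnecessary.

**Borrowed ideas.** Riccati factorization is classical. Pairing a Riccati solution with its adjoint, and normalizing by a square root, appears in work on the Klein–Gordon equation [GW, GOW]. Transport hierarchies for degenerate damping appear in [I, S2]. Cutoffs commuting with an undamped evolution are used in [H, §23.1].

## 2. Conventions and statements

Write $y=(x,t)\in\mathbb R^n$, with dual variable $\eta=(\xi,\tau)$. The depth $z$ has dual variable $\zeta$, and a prime denotes a $z$-derivative. The slowness $\nu(z,x)$ and density $\rho(z,x)$ are positive, and $\nu^{\pm1},\rho^{\pm1}$ are bounded with all derivatives. Put
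$$P=\partial_z\rho^{-1}\partial_z+A_\rho,\qquad A_\rho=-\rho^{-1}\nu^2\partial_t^2+\sum_j\partial_{x_j}\rho^{-1}\partial_{x_j},$$
$$\mathcal L=\partial_z-\begin{pmatrix}0&\rho\\-A_\rho&0\end{pmatrix},\qquad \mathbf U=\binom{U}{\rho^{-1}U'},\qquad\text{so that}\quad \mathcal L\mathbf U=\binom0{PU}.$$
For $0<\theta<\pi/2$ let
$$\Gamma_\theta=\{(z,y,\eta):\eta\ne0,\ |\xi|\le\nu|\tau|\sin\theta\},\qquad a=\nu^2\tau^2-|\xi|^2,\qquad b=-\operatorname{sgn}(\tau)\sqrt a .$$
A covector is *downgoing* if $\zeta\tau<0$ and *upgoing* if $\zeta\tau>0$. Over $\Gamma_\theta$, the characteristic set of $P$ consists of the downgoing sheet $\zeta=b$ and the upgoing sheet $\zeta=-b$. Fix a smooth real function $h$ equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$.

**Operators.** The class $S^m$ consists of symbols $p(z,y,\eta)$ with $|\partial_{z,y}^\alpha\partial_\eta^\beta p|\lesssim\langle\eta\rangle^{m-|\beta|}$. All estimates are uniform for $z$ bounded and $|\eta|$ bounded away from zero. The operator $\operatorname{Op}p=p(z,y,D_y)$ is called *tangential*. We cut off symbols near $\eta=0$ and kernels at a bounded distance from the diagonal, which changes operators only by smoothing terms. We write $X^{-1}$ for a parametrix, $X^*$ for the formal adjoint, and $\operatorname{Re}X=(X+X^*)/2$.

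A symbol is *negligible on a set $E$* if it and all its derivatives decrease rapidly in $\eta$ on $E$. We write $X\approx Y$ on $E$ if the symbol of $X-Y$ is negligible there. If no set is named, we mean everywhere. By the symbol expansions, this relation is preserved by products and adjoints. For distributions, $\equiv$ means equality modulo $C^\infty$.

We use three standard facts.

**(F1)** The calculus of type $(1-\delta,\delta)$, $0\le\delta<\frac12$: the composition formula $\sum_\alpha\partial_\eta^\alpha p\,D_y^\alpha q/\alpha!$, adjoints, asymptotic summation, Sobolev continuity, microlocality and elliptic regularity [H, §18.1], [T2].

**(F2)** Call $u$ *admissible* if $\operatorname{WF}(u)$ has no point with $\eta=0$. Such a $u$ is smooth in $z$ with values in distributions. Locally $u\equiv\psi(D_z,D_y)u$ with $\psi$ vanishing in a conic neighbourhood of $\eta=0$, and $p\psi$ is a symbol in all variables (compare [H, Theorem 18.1.35]). So on admissible distributions, tangential operators do not enlarge the wave front set, and remove it over any open cone where they are negligible. Likewise, elliptic regularity holds for $\partial_z-iB$ with $B$ tangential of order 1.

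**(F3)** Suppose $G\in\operatorname{Op}S^1$ has a symbol whose real part is bounded below. For $u_0\in H^s$ and $f\in L^1([0,Z];H^s)$, the problem $u'+Gu=f$, $u(0)=u_0$ has a unique solution in $C([0,Z];H^s)$ [H, Theorem 23.1.2].

**Theorem 1 (decoupling).** *Let $0<\theta<\pi/2$. There are an elliptic tangential $2\times2$ matrix $Q$, with elliptic entries $Q_+=Q_{11}$ and $Q_-=Q_{12}$, and first-order operators $B_\pm$ with real homogeneous principal symbols, all independent of $t$, such that*
$$\mathcal LQ\approx Q\operatorname{diag}(\partial_z-iB_+,\ \partial_z-iB_-)\quad\text{on }\Gamma_\theta.\tag{2}$$
*For admissible $U,F$, put $(u_+,u_-)^T=Q^{-1}\mathbf U$ and $(f_+,f_-)^T=Q^{-1}(0,F)^T$. Microlocally at any point over the interior of $\Gamma_\theta$, we have $PU\equiv F$ if and only if $(\partial_z-iB_\pm)u_\pm\equiv f_\pm$ for both signs.*

*Put $b_0=\frac i2b^{-1}\partial_\xi b\cdot\partial_xb$. Either of the following can be arranged, the symbol formulas holding on $\Gamma_\theta$.*

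*(a) $B_\pm=B_\pm^*$ has symbol $\pm(b+b_0)$ modulo order $-1$. Each entry of $Q$ is given, modulo one order lower, by*
$$\begin{pmatrix}\rho^{1/2}a^{-1/4}&\rho^{1/2}a^{-1/4}\\-i\operatorname{sgn}(\tau)\rho^{-1/2}a^{1/4}&i\operatorname{sgn}(\tau)\rho^{-1/2}a^{1/4}\end{pmatrix}.$$

*(b) $Q_+=Q_-=1$, and modulo order $-1$ the symbol of $B_\pm$ is*
$$\pm\Big(b+b_0+\frac i{2\rho}\,\partial_\xi b\cdot\partial_x\rho\Big)+\frac{ia'}{4a}-\frac{i\rho'}{2\rho}.$$

Now fix $0<\theta_1<\theta_2<\pi/2$, and take the initial depth to be $0$. The damping $C\in S^1$ has a homogeneous principal symbol $c\ge0$. We assume:

**(C1)** $C\approx0$ on $\Gamma_{\theta_1}$, and $c\ge\kappa|\eta|$ outside $\Gamma_{\theta_2}$ for some $\kappa>0$.

**(C2)** For some $0<\delta<\frac12$ and all $\alpha,\beta$,
$$|\partial_{z,y}^\alpha\partial_\eta^\beta c|\lesssim(1+c)\,|\eta|^{\delta(|\alpha|+|\beta|)-|\beta|}.$$

Stolk's hypothesis with parameter $L>2$ implies (C2) with $\delta=1/L$. For $|\alpha|+|\beta|<L$ it is this bound with a smaller power of $1+c$. For $|\alpha|+|\beta|\ge L$ the bound holds because $c\in S^1$.

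Let $\mathcal D^j$ denote any product of $j$ of the vector fields $z\partial_z$, $\partial_{y_i}$, $|\eta|\partial_{\eta_i}$. Define two classes of smooth functions on $\{z\ge0,\ \eta\ne0\}$ by requiring, for all $j\ge0$,
$$\Sigma^m:\quad|\mathcal D^jk|\lesssim|\eta|^{m+j\delta},\qquad\qquad\Sigma_c^m:\quad|\mathcal D^jk|\lesssim(1+c)|\eta|^{m+j\delta}.$$
Elements of $\Sigma^m$ are bounded families of symbols of type $(1-\delta,\delta)$. For $z>0$ they are of that type in $z$ too, so (F2) applies. In these classes, negligibility refers to the derivatives $\mathcal D^j$. Condition (C2) gives $C\in\Sigma_c^0$.

Let $J(\theta)$ be the set of $(z,y,\eta)$, $z\ge0$, reached from depth $0$ by a downgoing null bicharacteristic that stays over $\Gamma_\theta$. Let $J_+(\theta)$ be the set of downgoing covectors over $J(\theta)$. Let $\Pi$ be the properly supported operator on $\mathbb R^{1+n}$ with symbol $h(-\zeta\tau\langle(\zeta,\eta)\rangle^{\delta-2})$. It is microlocally the identity at downgoing covectors and zero at upgoing ones.

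**Theorem 2 (main theorem).** *Let $Q,B_\pm$ be as in Theorem 1 with $\theta\ge\theta_2$, and let $C$ satisfy (C1) and (C2). There is $K\in\operatorname{Op}\Sigma^0$, depending only on $Q_+,B_+,C$, such that*
$$K\approx I\ \text{ on }J(\theta_1),\qquad K\approx0\ \text{ on }\{z\ge d\}\setminus J(\theta_2)\ \text{ for every }d>0,\tag{3}$$
*and the following holds. Let $U$ be admissible at all points with $z\ge0$, with $U(0)\in H^s$ for some $s$. Suppose $PU|_{z>0}$ is smooth up to $z=0$, and $\operatorname{WF}(U)$ has no upgoing point at $z=0$. If*
$$(\partial_z-iB_++C)u_+=0,\qquad u_+(0)=Q_+^{-1}U(0),$$
*then*
$$Q_+u_+-K\Pi U\in C^\infty\big((0,\infty)\times\mathbb R^n\big).$$

By (F2), it follows that in $z>0$ we have $\operatorname{WF}(Q_+u_+)\subset\operatorname{WF}(U)\cap J_+(\theta_2)$, and $Q_+u_+\equiv U$ microlocally in the interior of $J_+(\theta_1)$.

The same proof covers any tempered $U(0)$. One replaces $H^s$ by $\langle y\rangle^lH^s$, since conjugation by $\langle y\rangle^l$ preserves the operator classes and principal symbols. Section 6 compares these statements with the wording of [S1].

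## 3. Proof of Theorem 1

**Lemma 3.** *Let $m>0$, and let $T$ have order $2m$ and principal symbol $r^2$, where $r\in S^m$ and $r\gtrsim|\eta|^m$. Suppose $\sigma=0$, or $\sigma=m=1$. Then some $X$ with principal symbol $r$ satisfies $X^2-i\sigma X'\approx T$. If $\sigma=0$ and $T=T^*$, one can take $X=X^*$.*

*Proof.* Start with $X=\operatorname{Op}r$. If the error $X^2-i\sigma X'-T$ has symbol $e\in S^{2m-j}$ with $j\ge1$, subtract $\operatorname{Op}(e/2r)$ from $X$. The new error has order $2m-j-1$. Sum the corrections asymptotically. In the self-adjoint case take $\operatorname{Re}$ at each step; this works because each error is then self-adjoint, so $e$ is real modulo lower order. ∎

**Removing the density.** Put $g=\rho'/2\rho$. Direct multiplication gives
$$\mathcal LG=G\mathcal L_0,\qquad G=\begin{pmatrix}\rho^{1/2}&0\\\rho^{-1/2}g&\rho^{-1/2}\end{pmatrix},\qquad\mathcal L_0=\partial_z-\begin{pmatrix}0&1\\-A&0\end{pmatrix},$$
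where $A=\rho^{1/2}A_\rho\rho^{1/2}+g'-g^2$. This operator is self-adjoint, with symbol $a+q$ for a real function $q(z,x)$.

Choose a homogeneous cutoff $0\le\psi(z,x,\eta)\le1$ equal to $1$ on $\Gamma_\theta$ and supported in a slightly wider cone $\Gamma_{\tilde\theta}$. Then
$$\tilde A=\operatorname{Re}\operatorname{Op}\big(\psi(a+q)+(1-\psi)|\eta|^2\big)$$
satisfies $\tilde A\approx A$ on $\Gamma_\theta$. Its principal symbol is $r^2$, where $r\gtrsim|\eta|$ is homogeneous and equals $\sqrt a$ on $\Gamma_\theta$.

**The Riccati equation.** Lemma 3 gives $\Lambda$ with principal symbol $r$ and $\Lambda^2-i\Lambda'\approx\tilde A$. Write $\Lambda=R+iM$, with $R$ and $M$ self-adjoint of orders 1 and 0. The self-adjoint and skew-adjoint parts of the equation are
$$R^2-M^2+M'\approx\tilde A,\qquad RM+MR\approx R'.\tag{4}$$
In particular, $M$ has principal symbol $r'/2r$.

Let $S$ have the unimodular symbol $\exp\big(i\pi h(\nu\tau/|\xi|)\big)$, which equals $-\operatorname{sgn}\tau$ near $\Gamma_\theta$. Modulo terms negligible on $\Gamma_\theta$, the operator $S$ is self-adjoint, has square $I$, and commutes with $\partial_z$ and all tangential operators. So (4) shows that both operators $\Lambda_\pm=\pm SR+iM$ satisfy $\Lambda_\pm^2-i\Lambda_\pm'\approx A$ on $\Gamma_\theta$. Column by column, this says
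$$\mathcal L_0W\approx W\operatorname{diag}(\partial_z-i\Lambda_+,\partial_z-i\Lambda_-)\ \text{ on }\Gamma_\theta,\qquad W=\begin{pmatrix}1&1\\i\Lambda_+&i\Lambda_-\end{pmatrix}.$$
The matrix $W$ is elliptic because $\Lambda_+-\Lambda_-=2SR$ is. Hence, for any elliptic scalar $N$, equation (2) holds if
$$Q=GWN^{-1},\qquad B_\pm\approx(N\Lambda_\pm-iN')N^{-1}\ \text{ on }\Gamma_\theta.\tag{5}$$

By (4), $(SR)^2$ has symbol $a$ modulo order 0 on $\Gamma_\theta$. Write the symbol of $SR$ there as $b+e$, with $e$ of order 0. The composition formula gives $2be-i\partial_\xi b\cdot\partial_xb=0$ modulo order 0. So $SR$ has symbol $b+b_0$ modulo order $-1$.

**Normalization (a).** By Lemma 3, choose $N=N^*$ with principal symbol $r^{1/2}$ and $N^2\approx R$. Then (5) requires $B_\pm\approx\pm SR+H$ on $\Gamma_\theta$, where $H=i(NM-N')N^{-1}$. The operator $H$ has order $-1$, since $M$ and $N'N^{-1}$ both have principal symbol $r'/2r$. Moreover, by (4),
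$$N(H-H^*)N\approx i(N^2M+MN^2-NN'-N'N)\approx i(RM+MR-R')\approx0.$$
So we may take $B_\pm=\operatorname{Re}(\pm SR+H)$. The symbol of $Q$ is read off from (5).

**Normalization (b).** Take $N=\rho^{1/2}$ and
$$B_\pm=\rho^{1/2}\big(\pm\operatorname{Re}(SR)+iM\big)\rho^{-1/2}-ig.$$
Then (5) holds and $Q_\pm=1$. At order 0 on $\Gamma_\theta$, the conjugation contributes $\pm\frac i{2\rho}\partial_\xi b\cdot\partial_x\rho$, and $iM$ contributes $ia'/4a$. This is the stated formula.

**The equivalence.** Multiply (2) by $Q^{-1}$ on both sides and apply it to $\mathbf U$:
$$\operatorname{diag}(\partial_z-iB_+,\partial_z-iB_-)\,Q^{-1}\mathbf U=Q^{-1}\binom0{PU}+\mathcal R\mathbf U.\tag{6}$$
Here $\mathcal R$ is tangential and negligible on $\Gamma_\theta$. Subtract $Q^{-1}(0,F)^T$, and use (F2) and the ellipticity of $Q$. ∎

## 4. The intertwining operator

Let $B\in S^1$ have real homogeneous principal symbol $p$. Let $C\in S^1$ have a homogeneous principal symbol $c\ge0$ satisfying (C2); the case $C=0$ is allowed. *Rays* are the integral curves of
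$$Y=\partial_z-\partial_\eta p\cdot\partial_y+\partial_yp\cdot\partial_\eta .$$
Let $\varphi\ge0$ be the integral of $c$ along rays, so that $Y\varphi=c$ and $\varphi|_{z=0}=0$.

**Lemma 4.** *For each homogeneous symbol $\chi(y,\eta)$ of degree 0 there is $K_\chi\in\operatorname{Op}\Sigma^0$, linear in $\chi$ modulo negligible terms, such that*
$$(\partial_z-iB+C)K_\chi\approx K_\chi(\partial_z-iB),\qquad K_\chi(0)\approx\operatorname{Op}\chi.\tag{7}$$
*It has these properties:*

*(i) It is the quantization of a symbol supported on the rays issuing from $\operatorname{supp}\chi$.*

*(ii) $K_\chi\approx0$ on any set where $\varphi\gtrsim|\eta|$.*

*(iii) If $E$ is a union of ray segments starting at $z=0$, and $C\approx0$ on $E$, then $K_1\approx I$ on $E$.*

*Proof.* **Step 1: a transport estimate.** We claim that
$$(Y+C)k=f\in\Sigma_c^m,\quad k|_{z=0}\in S^m\quad\Longrightarrow\quad k\in\Sigma^m.\tag{8}$$

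Label each point by $z$ and the initial point of its ray. This change of variables is homogeneous and alters $|\eta|$ by a bounded factor. It and its inverse have bounded derivatives on $|\eta|=1$. So the fields $\mathcal D$ of either coordinate system are combinations of those of the other, with coefficients in $S^0$. The classes are therefore unchanged, and we may assume $Y=\partial_z$.

Since $C-(1+c)$ is bounded, Duhamel's formula and (1) give, on each ray,
$$|k(z)|\lesssim|k(0)|+\int_0^z|f(s)|e^{-\int_s^z(1+c)}ds\le|k(0)|+\sup_{0\le s\le z}\frac{|f(s)|}{1+c(s)}.\tag{9}$$
This is the required bound on $k$ itself.

Differentiating the equation gives $(\partial_z+C)\mathcal Dk=\mathcal Df-(\mathcal DC)k$, with the additional term $f-Ck$ on the right when $\mathcal D=z\partial_z$. Hence $(\partial_z+C)\mathcal D^jk$ is a linear combination of the terms
$$\mathcal D^if\quad(i\le j),\qquad(\mathcal D^iC)(\mathcal D^lk)\quad(i+l\le j,\ l<j).$$
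By induction on $j$, and because $C\in\Sigma_c^0$, each is $O\big((1+c)|\eta|^{m+j\delta}\big)$. The initial value of $\mathcal D^jk$ is $O(|\eta|^m)$. Applying (9) to $\mathcal D^jk$ proves (8).

**Step 2: construction.** For $K_\chi=\operatorname{Op}k$, the difference of the two sides of the intertwining relation has the expansion
$$k'+Ck+\sum_{\alpha\ne0}\frac1{\alpha!}\Big(\partial_\eta^\alpha(C-iB)\,D_y^\alpha k+i\,D_y^\alpha B\,\partial_\eta^\alpha k\Big)=(Y+C)k+\sum_{j\ge1}T_jk.$$
Here the differential operator $T_j$ collects the terms with $|\alpha|=j$, with $B$ replaced by $B-p$ when $j=1$.

Put $\epsilon=\frac12-\delta$. Then $T_j$ maps $\Sigma^m$ into $\Sigma_c^{m-j\epsilon}$, because for $k\in\Sigma^m$:

- the terms with $C$ lie in $\Sigma_c^{m-(1-2\delta)j}$;
- the terms with $B-p$ lie in $\Sigma^{m-(1-\delta)}$;
- the terms with $B$ lie in $\Sigma^{m+1-(1-\delta)j}$, and $1-(1-\delta)j\le-j\epsilon$ for $j\ge2$.

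Solve successively
$$(Y+C)k_j=-\sum_{l=1}^jT_lk_{j-l},\qquad k_0|_{z=0}=\chi,\qquad k_j|_{z=0}=0\quad(j\ge1).\tag{10}$$
By (8), $k_j\in\Sigma^{-j\epsilon}$, and then (10) gives $k_j'\in\Sigma^{1-j\epsilon}$. Sum with the usual cutoffs in $\eta$, chosen so that both $k\sim\sum k_j$ and $k'\sim\sum k_j'$. This gives (7), linearity and (i). It suffices to check (ii) and (iii) term by term.

**Step 3: properties (ii) and (iii).** The functions $e^\varphi k_j$ satisfy (10) with $C-c\in S^0$ in place of $C$, and $e^\varphi T_le^{-\varphi}$ in place of $T_l$. The latter are differential operators whose coefficients are symbols of finite order. By (8) with $c=0$, each $e^\varphi k_j$ lies in some $\Sigma^{m_j}$. The factor $e^{-\varphi}$ now gives (ii).

Estimate (9) involves only one ray, up to depth $z$. So Step 1, applied on $E$ for every $m$, shows that $k$ is negligible on $E$ whenever $f$ is and $k|_{z=0}=0$. For $\chi=1$ we have $(Y+C)(k_0-1)=-C$ and $T_l1=0$. Thus $k_0-1,k_1,k_2,\dots$ are in turn negligible on $E$, which proves (iii). ∎

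## 5. Proof of Theorem 2

Apply Lemma 4 to $B_+$ and $C$, and set
$$K=Q_+K_1Q_+^{-1}.$$
In $\Gamma_{\theta_2}$ the rays are the projections of the downgoing null bicharacteristics. So (iii) gives the first part of (3).

A ray ending in $\{z\ge d\}\setminus J(\theta_2)$ contains a point where $c\ge\kappa|\eta|$. Since $c/|\eta|$ is uniformly Lipschitz along rays, $\varphi\gtrsim|\eta|$ on that set. So (ii) gives the second part of (3).

Let $\Gamma$ be the interior of $\Gamma_{\theta_2}$. By continuity $c>0$ off $\Gamma$, and therefore
$$\varphi>0\quad\text{on }\{z>0\}\setminus\Gamma.\tag{11}$$

Put $(v_+,v_-)^T=Q^{-1}\mathbf U$, so that $U\equiv Q_+v_++Q_-v_-$ on $z\ge0$. Call a function from $[0,Z]$ to $H^\infty=\bigcap_sH^s$ *regular* if it is bounded, and smooth for $z>0$. We use the following observation twice.

**(∗)** *Let $K_\chi$ come from Lemma 4 with $B=B_\pm$ and any $C$ allowed there. Suppose $\chi$ has compact support in $y$, and $K_\chi\approx0$ off $\Gamma$ for $0\le z\le Z$. Then $(\partial_z-iB_\pm+C)K_\chi v_\pm$ is regular.*

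Indeed, all the kernels involved have compact support. By (7) and (6), this function equals a component of $K_\chi Q^{-1}(0,PU)^T+K_\chi\mathcal R\mathbf U$, up to a regular term. The first summand is regular because $PU$ is smooth up to $z=0$. The second is regular because $K_\chi\mathcal R\approx0$ both on and off $\Gamma$.

**Step 1: $Q_+v_+$ is the downgoing part of $U$.** Over $\Gamma\cap\{z>0\}$, equation (6) and (F2) give
$$\operatorname{WF}(v_\pm)\subset\operatorname{WF}(U)\cap\{\zeta=\pm b\}.\tag{12}$$
Over this set $Q_+v_+$ and $\Pi U$ both agree microlocally with $U$ on the sheet $\zeta=b$, and both are microlocally smooth elsewhere. By (11) and (ii), $K$ is negligible near every point of $\{z>0\}\setminus\Gamma$. Hence
$$K\Pi U\equiv KQ_+v_+\equiv Q_+K_1v_+\quad\text{in }z>0.$$
It remains to prove $u_+\equiv K_1v_+$ in $z>0$.

**Step 2: the initial values agree in $\Gamma$.** Fix $(0,y_0,\eta_0)\in\Gamma$. The covector with $\zeta=-b$ above this point lies outside the closed set $\operatorname{WF}(U)$. By (12), the point has an open conic neighbourhood $O\subset\Gamma$ such that $v_-$ has no wave front set over $O\cap\{z>0\}$.

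Let $K_\chi^-$ be given by Lemma 4 for $B_-$ and zero damping. Choose $\chi=1$ near $(y_0,\eta_0)$, with its support and $Z>0$ so small that the rays from $\operatorname{supp}\chi$ stay in $O$ for $z\le Z$. Then $(K_\chi^-v_-)(Z)\in H^\infty$ by (F2), and $(\partial_z-iB_-)K_\chi^-v_-$ is regular by (∗).

Since $B_-$ has real principal symbol, (F3) applies backwards from $Z$. It gives $(\operatorname{Op}\chi)v_-(0)\in H^\infty$. Therefore
$$u_+(0)-v_+(0)\equiv Q_+^{-1}Q_-v_-(0)$$
has no wave front set in $\Gamma\cap\{z=0\}$.

**Step 3: uniqueness.** Fix any $Z>0$ and a bounded open set $\Omega\subset\mathbb R^n$. Consider the initial points at which $c=0$ and whose rays pass over $\overline\Omega$ at some depth in $[0,Z]$. They form a closed cone in $\Gamma\cap\{z=0\}$, bounded in $y$. Choose $\chi=1$ near this cone, supported in $\Gamma\cap\{z=0\}$ and compactly supported in $y$.

On the rays from $\operatorname{supp}\chi$, the points outside $\Gamma$ with $z\le Z$ and $|\eta|=1$ form a compact subset of $\{z>0\}$. By (11), (i) and (ii), $K_\chi\approx0$ off $\Gamma$. So (∗) applies.

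Let $\tilde u$ solve $(\partial_z-iB_+)\tilde u=0$ with $\tilde u(0)=u_+(0)$, and put
$$e=u_+-K_\chi v_+-K_{1-\chi}\tilde u.$$
Then $(\partial_z-iB_++C)e$ is regular, by (∗) and (7). Modulo $H^\infty$, the initial value $e(0)$ is $(\operatorname{Op}\chi)(u_+(0)-v_+(0))$, which lies in $H^\infty$ by Step 2. By (F3), $e\in C([0,Z];H^\infty)$. The equation then makes $e$ smooth for $z>0$.

Finally, a ray from $\operatorname{supp}(1-\chi)$ that passes over $\overline\Omega$ by depth $Z$ starts with $c>0$. So $\varphi>0$ on it for $z>0$. By compactness, (i) and (ii), $K_{1-\chi}$ is negligible over $[d,Z]\times\overline\Omega$ for every $d>0$. Thus $K_{1-\chi}\tilde u$ and $K_{1-\chi}v_+$ are smooth in $(0,Z)\times\Omega$, and there
$$u_+\equiv K_\chi v_+\equiv K_1v_+ .$$
Since $Z$ and $\Omega$ are arbitrary, the theorem follows. ∎

## 6. Comparison with the statements in [S1]

These remarks refer to the arXiv version. They are not used in the proofs.

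**The operator $K$.** The operator in the main theorem of [S1] must be smoothing outside $J_+(\theta_2)$, and so at all upgoing covectors. A tangential operator cannot distinguish $\zeta$ from $-\zeta$, so a directional cutoff is implicit there. That operator is our $K\Pi$. The factor $\Pi$ can be dropped whenever $U$ has no upgoing singularities over $J(\theta_2)$.

**Its principal symbol.** Our $K$ has symbol $k_0$ (for $\chi=1$) modulo $\Sigma^{-\epsilon}$. Stolk's additional estimates on $C-c$ imply $C-c\in\Sigma_c^{-\epsilon}$. In that case, apply (8) first to $(Y+c)e^{-\varphi}=0$, and then to
$$(Y+C)(k_0-e^{-\varphi})=(c-C)e^{-\varphi}.$$
This recovers his principal symbol $e^{-\varphi}$.

**Smoothness of $PU$.** The hypothesis "$PU\equiv0$ for $z>z_0$" has to mean smoothness up to $z_0$. To see this, take $\nu=\rho=1$ and
$$U=\sum_{j\ge1}2^{-j}h(jz-1)e^{i2^j(z-t)}.$$
Then $PU$ is smooth in the open set $z>0$, all singularities are vertical and downgoing, and $U(0)=0$. Yet $U$ is singular in $z>0$.

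**Two corrections to the formulas.** The second row of $Q$ in Theorem 1(a) has the sign used in the proof in [S1]; the statement there has the opposite sign.

The term $\frac i{2\rho}\partial_\xi b\cdot\partial_x\rho$ in Theorem 1(b) is missing in [S1], and is needed when the density varies laterally. For example, take $n=2$, $\nu=1$ and locally $\rho=e^x$. Plane waves then satisfy $\zeta^2=a-i\xi$. So $\zeta=\pm(b-i\xi/2b)$ modulo order $-1$, as (b) predicts.

## References

[dHH] M. V. de Hoop and S. F. Holman, *Up-down decoupling and paraxial wave equation estimates*, Proceedings of the Project Review, Geo-Mathematical Imaging Group, Purdue University, 1 (2012), 29–48.

[G] M. Glogowatz, *Factorization of second-order strictly hyperbolic operators with logarithmic slow scale coefficients and generalized microlocal approximations*, arXiv:1701.06359.

[GOW] C. Gérard, O. Oulghazi and M. Wrochna, *Hadamard states for the Klein–Gordon equation on Lorentzian manifolds of bounded geometry*, arXiv:1602.00930.

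[GW] C. Gérard and M. Wrochna, *Construction of Hadamard states by pseudo-differential calculus*, arXiv:1209.2604.

[H] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[I] C. Iwasaki, *The fundamental solution for pseudo-differential operators of parabolic type*, Osaka J. Math. 14 (1977), 569–592.

[OS] T. J. P. M. Op 't Root and C. C. Stolk, *One-way wave propagation with amplitude based on pseudo-differential operators*, Wave Motion 47 (2010), 67–84.

[S1] C. C. Stolk, *A pseudodifferential equation with damping for one-way wave propagation in inhomogeneous acoustic media*, Wave Motion 40 (2004), 111–121; arXiv:math/0312367.

[S2] C. C. Stolk, *Parametrix for a hyperbolic initial value problem with dissipation in some region*, Asymptotic Analysis 43 (2005), 151–169; arXiv:math/0312119.

[T1] M. E. Taylor, *Reflection of singularities of solutions to systems of differential equations*, Comm. Pure Appl. Math. 28 (1975), 457–478.

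[T2] M. E. Taylor, *Pseudodifferential Operators*, Princeton University Press, 1981.
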